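# Random 2413-avoiding permutations and the Brownian cactus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that uniform 2413-avoiding permutations have a permuton limit. The limit is obtained by tossing fair coins at the branch points of the Brownian cactus, and it is not a Brownian separable permuton. We compute all its expected pattern densities. We also show that uniform 1342-avoiding permutations converge to the antidiagonal. This determines the limit shape for every pattern in the Wilf class of 1342.

## 1. Introduction

A *permuton* is a probability measure on $[0,1]^2$ with uniform marginals. The rescaled diagram of a permutation $\sigma$ defines a permuton $\mu_\sigma$; see the survey [9]. For $\tau$ of size $k$, let $\operatorname{dens}(\tau,\sigma)$ be the proportion of $k$-sets of entries of $\sigma$ that form the pattern $\tau$.

### Previous results

Hoffman, Rizzolo and Slivken [14] described permutations avoiding a pattern of length three by means of Brownian excursion. They later treated all monotone patterns [15]. Hohmeier and Slivken [16] found the permuton limit for a family of patterns Wilf-equivalent to monotone ones. In all these cases the limit is a diagonal of the square.

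Separable permutations, which avoid both 2413 and 3142, converge to the random Brownian separable permuton [2]. Its biased versions are the limits of many other classes [3, 4, 8].

The class $\mathrm{Av}(2413)$ was enumerated by Stankova [18] and Bóna [7]. Bassino, Bouvel, Féray, Gerin, Maazoun and Pierrot [3, §§1.4–1.5] single it out as a substitution-closed class to which their universality theorem does not apply, and they leave its limit undetermined. To my knowledge, even the existence of a limit has remained open.

### New results

A *signed tree* is either a leaf $\bullet$, or $T_1\oplus T_2$ or $T_1\ominus T_2$ with $T_1,T_2$ signed trees. Reading the signs as direct and skew sums gives a permutation $\operatorname{perm}(T)$.

Let $\mathcal T$ be the tree coded by a normalized Brownian excursion, and let $Z$ be Brownian motion indexed by $\mathcal T$. The *Brownian cactus* [12] is the quotient of $\mathcal T$ by the pseudo-distance $Z_x+Z_y-2\min_{[x,y]}Z$, rooted at the minimum of $Z$.

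Sample $k$ independent uniform points of $\mathcal T$. Their genealogy in the cactus is found by cutting the subtree they span at its minimal label, and repeating within each of the two resulting groups of points. At each branching, use independent fair coins to order the children and to choose a sign. Call the resulting signed tree $\mathbf T_k$.

Set $f_\bullet=1$. For $T$ with subtrees $T_1,T_2$, set
$$
\omega(T)=f_{T_1}(1)f_{T_2}(1),\qquad
f_T(r)=r\,\frac{r f_{T_1}(r)f_{T_2}(r)-\omega(T)}{r-1}. \tag{1}
$$
Thus $\omega(T)$ counts the integer labellings in which leaves get $0$ and each non-root internal vertex gets a label between $1$ and one plus the sum of its children's labels. For $k\ge2$ put
$$
m_k=\frac{2^{k-1}3^{k-2}(2k-5)!!}{k!}
=\frac{12^k\,\Gamma(k-\frac32)}{54\,k!\,\Gamma(-\frac32)}. \tag{2}
$$
These numbers are $1,2,9,54,\dots$.

**Theorem A.** *Let $\sigma_n$ be a uniform 2413-avoiding permutation of size $n$. For every $\tau$ of size $k\ge2$,*
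$$
\mathbb E\operatorname{dens}(\tau,\sigma_n)=\mathbb P(\operatorname{perm}(\mathbf T_k)=\tau)+O(n^{-1/4}),
$$
*and for every signed tree $T$ with $k$ leaves,*
$$
\mathbb P(\mathbf T_k=T)=\frac{\omega(T)}{2^{k-1}m_k}. \tag{3}
$$
*Consequently $\mu_{\sigma_n}$ converges in distribution to a random permuton $\mu$. Its law is characterized by $\mathbb E\operatorname{dens}(\tau,\mu)=\mathbb P(\operatorname{perm}(\mathbf T_k)=\tau)$ for all $\tau$.*

**Corollary B.** *The density of 3142 in $\sigma_n$ tends to zero in probability. The inversion density of $\mu$ has mean $1/2$ and variance $1/54$. The law of $\mu$ is not that of a biased Brownian separable permuton.*

*Proof.* No signed tree gives 3142. Of the five plane binary trees with four leaves, the balanced one has $\omega=1$ and the others have $\omega=2$. Two disjoint pairs of sampled points therefore branch at the same vertex with probability $\frac19\cdot\frac23$. Otherwise their signs are independent. The variance is thus $\frac14\cdot\frac2{27}$.

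By the value of the mean, a Brownian separable limit would have to be unbiased. Its sampled signed trees would then be uniform [2, 3], and the same computation would give variance $1/30$. ∎

The other patterns Wilf-equivalent to 2413 are its reverse and the eight symmetric images of 1342. One of these images is 3124.

**Theorem C.** *For a uniform 3124-avoiding permutation $\rho_n$ of size $n$,*
$$
\mathbb E\sum_{i=1}^n\Big(\max_{j\ge i}\rho_n(j)-(n+1-i)\Big)\sim\frac{\sqrt\pi}{\Gamma(1/4)}\,n^{7/4}.
$$
*Uniform 3124-avoiding and 1342-avoiding permutations converge to the antidiagonal permuton.*

### Method

Like [14], we encode the permutation by a tree. We then read the relative order of entries from their ancestry, and discard a negligible set of exceptions. For 2413, ancestry alone does not determine the order of values. The main work is to show that the missing information is asymptotically one fair coin per branch point.

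The form of the answer is suggested by the work of Contat and Curien [11] on trees arising from catalytic equations, but we do not use their results. Our expansions at the root of a kernel are in the spirit of Chapuy [10].

## 2. The genealogy of the Brownian cactus

We first prove (3). The subtree of $\mathcal T$ spanned by $k\ge2$ uniform points has a uniform shape among the $(2k-5)!!$ leaf-labelled unrooted binary trees. Its $2k-3$ edge lengths have a density depending only on their sum [1]. By Brownian scaling, multiplying all lengths by a common factor does not change the law of the genealogy. We may therefore take the lengths to be independent exponentials of rate $4$, and give Brownian motion the generator $d^2/dx^2$.

For a finite set $I$, let $M_I$ be the following measure on labelled trees with leaf set $I$. Use counting measure on shapes, Lebesgue measure on the edge lengths and on the label of one leaf, and Brownian increments along edges. By reversibility, the choice of leaf is irrelevant. For $|I|=1$ the tree is a point. By translation invariance, $M_I$ is the product of Lebesgue measure for the minimal label and a measure $M_I^0$ on trees with minimum zero.

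We use a potential familiar from the Brownian snake [17]:
$$
V(x)=4+\frac{12}{\sinh^2x},\qquad \varphi=-V'.
$$
Since $V''=V^2/2-8$, we have $\varphi''=V\varphi$. For a Brownian motion $W$ started at $x>c>0$ and stopped on hitting $c$, optional stopping gives
$$
\mathbb E_x\,e^{-\int V(W_s)\,ds}=\varphi(x)/\varphi(c). \tag{4}
$$

Let $T$ be a rooted, unordered binary tree with leaf set $I$. Write $\mathbf 1_T$ for the indicator that the genealogy is $T$. With inner integrals taken against length measure, put
$$
\Psi_T(c)=\int \mathbf 1_T\,e^{-\int V(c+Z)}\,dM_I^0 .
$$
For $k=|I|\ge2$, letting $c\to\infty$ gives
$$
\Psi_T(\infty)=(2k-5)!!\;4^{3-2k}\;\mathbb P(\text{genealogy}=T). \tag{5}
$$

Define $\Phi_T(c)$ as follows. Take a tree under $M_I$ with genealogy $T$ and minimum above $c$. Choose a point on it by length measure, or take its only point if $|I|=1$. Attach there a Brownian path stopped on hitting $c$. Then $\Phi_T(c)$ is the total mass, with weight $e^{-\int V}$ computed over the tree and the path together.

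By (4), for $k\ge2$,
$$
\varphi(c)\Phi_T(c)=\int_c^\infty\! dm\int \mathbf 1_T\Big(\int\varphi(m+Z)\Big)e^{-\int V(m+Z)}\,dM_I^0
=\Psi_T(\infty)-\Psi_T(c). \tag{6}
$$
For a leaf, $\Phi_\bullet(c)=(V(c)-4)/\varphi(c)=\frac12\tanh c$.

We now use the classical decomposition at the minimum [19]. Consider a Brownian path whose duration and starting point are Lebesgue-distributed. Its minimum $c$ is Lebesgue-distributed. Its two pieces, read towards the minimum, are independent Brownian paths started from Lebesgue measure on $(c,\infty)$ and stopped at $c$. The normalizing constant is $1$: with weight $e^{-\lambda^2\cdot\text{duration}}$, both descriptions give mass $\lambda^{-2}\,dc$.

The minimum on a tree is almost surely unique and interior to an edge. Deleting that edge leaves two trees, each with a point distributed by length measure (or consisting of a single leaf). Applying the decomposition to the deleted edge gives
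$$
\Psi_T(c)=\Phi_{T_1}(c)\Phi_{T_2}(c). \tag{7}
$$
This holds for almost every $c$, and hence for all $c$ by continuity.

Put $r=\tanh^2c$, so that $\varphi(c)=24r^{-3/2}(1-r)$. Comparing (6) and (7) with (1), induction gives
$$
\Phi_T(c)=24\cdot48^{-k}\sqrt r\,f_T(r),\qquad \Psi_T(\infty)=576\cdot48^{-k}\omega(T).
$$
By (5), the genealogy equals $T$ with probability $3^{2-k}\omega(T)/(2k-5)!!$. A given signed tree has $k!$ leaf labellings, and each prescribes the outcomes of $2(k-1)$ coins. This proves (3). In particular, the right side of (3) sums to one.

## 3. A tree encoding of 2413-avoiding permutations

Let $\mathcal C=\mathrm{Av}(2413)$, including the empty permutation. A *site* of $\pi\in\mathcal C$ is one of the $|\pi|+1$ gaps between, below or above its values. A site $s$ is *active* if appending a last entry with value in $s$ creates no 2413. Equivalently, there are no entries $x_1,x_2,x_3$, from left to right, with
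$$
x_3<x_1<s<x_2. \tag{8}
$$
The bottom and top sites are active. Number the active sites $0,\dots,\ell(\pi)$ from the bottom.

The following decomposition goes back to Stankova [18]; see also [5].

**Lemma 1.** *Every nonempty $\pi\in\mathcal C$ arises exactly once as follows. Choose $L\in\mathcal C$ and $B_0,\dots,B_{\ell(L)}\in\mathcal C$. Write $L$, then a new maximum, then $B_{\ell(L)},\dots,B_0$, placing the values of $B_j$ in active site $j$ of $L$. Every such choice gives a member of $\mathcal C$.*

*If all $B_j$ are empty, the active sites of $\pi$ are those of $L$ and the top. Otherwise, let $B=B_i$ be the nonempty block of least index. The active sites of $\pi$ are then the active sites $0,\dots,i-1$ of $L$, those of $B$, and the top. Thus $\ell(\pi)=\ell(L)+1$ or $\ell(\pi)=i+\ell(B)+1$, respectively.*

*Proof.* Let $L$ be the part of $\pi$ before its maximum $n$. If $x<y<x'$, with $y\in L$ and with $x,x'$ appearing in this order after $n$, then $y\,n\,x\,x'$ is a 2413. So the entries after $n$ form blocks arranged in decreasing order, one per site of $L$. Only active sites can be used.

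Conversely, each block is consecutive in positions and values, and 2413 has no nontrivial such interval. An occurrence of 2413 would therefore use at most one entry per block. Its entries outside $L$ would form a decreasing suffix, so there could be only one. This is impossible, because that entry lies in an active site of $L$.

It remains to find the active sites. A final maximum takes no part in (8), which settles the first case. In the second case there are three kinds of non-top site.

- For a site lower than all sites of $B$, (8) forces $x_3\in L$, so all three entries are in $L$.
- For a site of $B$, having $x_3\in L$ would contradict the activity of site $i$. So $x_3\in B$, which forces $x_1,x_2\in B$.
- Any higher non-top site is made inactive by an entry of $L$ between it and $B$, followed by $n$ and an entry of $B$. ∎

We view $L$ and $B$ as the children of $\pi$. If only top sites are ever used, this is the usual tree decomposition of 231-avoiding permutations.

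Let $A=\sum_{\pi\in\mathcal C}z^{|\pi|}$, and set
$$
t=zA,\qquad \operatorname{wt}(\pi)=z^{|\pi|}A^{\ell(\pi)},\qquad P(w)=\sum_{\pi\ne\emptyset}\operatorname{wt}(\pi)w^{\ell(\pi)}.
$$
In the first case of Lemma 1, the weight is $t\operatorname{wt}(L)$. In the second, summing over the blocks above $B$ gives $t\operatorname{wt}(L)\operatorname{wt}(B)$. With $\nabla P=(wP(w)-P(1))/(w-1)$, we obtain
$$
P=tw\,(1+2P+P\,\nabla P),\qquad A=1+t(1+P(1)). \tag{9}
$$

Define the series $U$ by $t=U/(1+U)^3$, and put
$$
p=U-U^2,\quad b=1+2t+tp=\frac{1+4U}{(1+U)^2},\quad c=\frac{4U}{(1+U)^2},\quad w_0=\frac{(1+U)^2}{1+2U}.
$$
Then
$$
P(w)=\frac{bw-1-R(w)}{2tw^2}-1,\qquad R(w)=\Big(\frac w{w_0}-1\Big)\sqrt{1-cw}. \tag{10}
$$
Indeed, expansion gives $R^2=(bw-1-2tw^2)^2-4t^2w^3(w-1)$. So (10) solves the quadratic obtained from (9) by replacing $P(1)$ with $p$. It belongs to $\mathbb Q[w][[t]]$ and takes the value $p$ at $w=1$. The first equation of (9) has a unique such series solution.

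It follows that $A=(1+2U)^2/(1+U)^3$ and $z=U/(1+2U)^2$. Set $\varepsilon=(1-8z)^{1/4}$ and $\delta=\varepsilon^2$. Then
$$
\delta=\frac{1-2U}{1+2U}=1-cw_0,\qquad A=\frac{32(1+\delta)}{(3+\delta)^3},\qquad z\partial_z=\frac U\delta\,\partial_U,\qquad zt'=t\,\frac{1+2U}{1+U}. \tag{11}
$$
The first odd term of $A$ in $\delta$ is $\frac{256}{729}\delta^3$. We recover the known asymptotics
$$
|\mathcal C_n|=\frac{256}{729}\,\frac{8^n n^{-5/2}}{\Gamma(-3/2)}\,\big(1+O(n^{-1})\big). \tag{12}
$$

## 4. Marked permutations

Mark a nonempty set of entries of $\pi$. Call $\pi$ *tight* if no active site lies between two marked values.

A permutation with one mark has *type* $\bullet$. With two or more marks, $\pi$ has type $T$ in the following cases:

- all marks lie in $L$, or all lie in $B$, and that child has type $T$;
- $T=T_1\ominus T_2$, all marks lie in $L\cup B$, these children have types $T_1,T_2$, and $B$ is below all marks of $L$;
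- $T=T_1\oplus T_2$, all marks lie in $L\cup B$, these children have types $T_1,T_2$, the child $L$ is tight, and $B$ is above all marks of $L$.

There is at most one type. If it is $T$, the marks form the pattern $\operatorname{perm}(T)$.

Let $a$ be the number of active sites below the lowest mark, and let $d=\ell(\pi)-a$. Define
$$
X_T(w,v)=\sum_{\pi\text{ of type }T}\operatorname{wt}(\pi)\,w^av^d=G_T+N_T,
$$
where $G_T$ counts the tight permutations and $N_T$ the others.

### 4.1 Exact equations

Put $h(w)=wP(w)/(w-1)$. By Lemma 1, there are four ways to build $\pi$ from a child that carries all the marks and has parameters $(a,d)$. If $F$ counts such children, the contributions are as follows.

| Case | New parameters | Contribution divided by $t$ |
|---|---|---|
| Marks in $L$, no $B$ | $(a,\ d+1)$ | $vF(w,v)$ |
| Marks in $B$ | $(a+i,\ d+1)$ | $v(1+\nabla P(w))F(w,v)$ |
| Marks in $L$, $i\ge a$ | $(a,\ i-a+\ell(B)+1)$ | $h(v)(vF(w,v)-F(w,1))$ |
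| Marks in $L$, $i<a$ | $(i+\ell(B)+1,\ 0)$ | $h(w)(F(w,1)-F(1,1))$ |

The first three operations keep the first active site above the lowest mark in the same position relative to the marks. They therefore preserve both tightness and non-tightness. The fourth always produces a tight permutation. If both children carry marks, the result is not tight, since the top and bottom sites of $B$ remain active.

Define
$$
K(w,v)=\frac1{tv}-2-\nabla P(w)-h(v),\qquad
\mathcal LF=vK(w,v)F(w,v)+h(v)F(w,1).
$$
For $T\ne\bullet$ we obtain
$$
\mathcal LG_T=h(w)\big(X_T(w,1)-X_T(1,1)\big),\qquad \mathcal LN_T=S_T, \tag{13}
$$
where
$$
\begin{aligned}
S_{T_1\ominus T_2}&=vX_{T_2}(w,v)\,\frac{X_{T_1}(w,1)-X_{T_1}(1,1)}{w-1},\\
S_{T_1\oplus T_2}&=vX_{T_2}(v,v)\,\frac{vG_{T_1}(w,v)-G_{T_1}(w,1)}{v-1}.
\end{aligned} \tag{14}
$$
The first line of (14) sums over $i<a(L)$, with the lowest mark in $B$. The second sums over $i\ge a(L)$, with the lowest mark in $L$. Adding the equations (13) at $v=w$ gives
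$$
wK(w,w)X_T(w,w)+h(w)X_T(1,1)=S_T(w,w). \tag{15}
$$

For $T=\bullet$ we have $N_T=0$. The mark can now also be the maximum or lie in a block above $B$, and in these cases $d=0$. Hence **$\mathcal LG_T$ is independent of $v$ for every $T$**.

### 4.2 Expansion at the root of the kernel

Let $\mathcal R$ be the ring of functions in $\mathbb Q(\varepsilon)$ with no pole at $0$ or in $\{|\arg\varepsilon|<\pi/4\}\setminus\{1\}$. We regard it as a subring of $\mathbb Q((z))$. Since $U=(1-\delta)/(2+2\delta)$, the following are units of $\mathcal R$:
$$
U,\quad 1\pm U,\quad 1+2U,\quad t,\quad w_0,\quad w_0-1=\frac{U^2}{1+2U}.
$$

Substitute
$$
w=w_0(1+\delta\xi),\qquad v=w_0(1+\delta\eta).
$$
Our counting series belong to $\mathbb Q[w,v][[z]]$, so all the equations become identities in $\mathbb Q((z))[[\xi,\eta]]$. Put $\mathcal S=\mathcal R[[\xi,\eta]]$. From now on, $O(\varepsilon^m)$ means an element of $\varepsilon^m\mathcal S$.

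Modulo $\varepsilon$ we have $U\equiv\frac12$, $t\equiv\frac4{27}$ and $w\equiv v\equiv\frac98$. By (10) and (11),
$$
wK(w,w)=\frac{R(w)}{t(w-1)}=\frac{\varepsilon^3\xi\sqrt{1-(1-\delta)\xi}}{t(w-1)}
=\varepsilon^3\xi\,\big(54\sqrt{1-\xi}+O(\varepsilon)\big). \tag{16}
$$

**Lemma 2.** *Let $F\in\mathbb Q[w,v][[z]]$.*

*(a) If $\mathcal LF=O(\varepsilon^m)$, then $F(w,1)=O(\varepsilon^m)$ and $F(w,v)=O(\varepsilon^{m-2})$.*

*(b) If $\mathcal LF$ is independent of $v$ and $F(w,w)=O(\varepsilon^m)$, then*
$$
F(w,v)=F(w,w)+O(\varepsilon^{m+1}),\qquad F(w,1)=\tfrac9{16}F(w,w)+O(\varepsilon^{m+1}).
$$

*Proof.* Put $g(w)=1/(tw)-h(w)$. Since $\nabla P=h-p/(w-1)$, we have
$$
2h(w)=\frac1{tw}+\frac p{w-1}-2-K(w,w),\qquad K(w,v)=g(v)-g(w)+K(w,w).
$$
Thus $h(w)\in\mathcal S$. It is a unit, because $h(w_0)=(1+U)/U$, and it is congruent to $3$.

By (16), the divided differences
$$
\hat h(\xi,\eta)=\frac{h(v)-h(w)}{v-w},\qquad \hat g(\xi,\eta)=\frac{g(v)-g(w)}{v-w}
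$$
belong to $\mathcal S$ and are congruent modulo $\varepsilon$ to their constant terms. To compute these, set
$$
Q=\frac{(1+2U)^2}{2U^3(1+U)},\qquad s=\sqrt{1-4U^2}=\frac{2\varepsilon}{1+\varepsilon^2}.
$$
At $w_0$, the derivatives of $1/(tw)$, $p/(w-1)$ and $K(w,w)$ are $-2QU^2$, $-2Q(1-U^2)$ and $2Qs$. Therefore
$$
h'(w_0)=-Q(1+s),\qquad g'(w_0)=\tfrac12Q(1+s)^2.
$$
Both are units, since $1+s=(1+\varepsilon)^2/(1+\varepsilon^2)$. Moreover $-\hat h/\hat g\equiv2$.

The series $K(w,v)/\varepsilon^2\in\mathcal S$ has zero constant term, and its coefficient of $\eta$ is a unit. By the formal implicit function theorem, it vanishes at some $\eta=\eta_*\in\xi\mathcal R[[\xi]]$. Let $v_*=w_0(1+\delta\eta_*)$. Then
$$
K(w,v)=g(v)-g(v_*)=w_0\varepsilon^2(\eta-\eta_*)\,\hat g(\eta_*,\eta). \tag{17}
$$

At $\eta=\eta_*$ we have $\mathcal LF=h(v_*)F(w,1)$. In case (a), this gives $F(w,1)=O(\varepsilon^m)$. The series $\mathcal LF-h(v)F(w,1)$ is then $O(\varepsilon^m)$ and vanishes at $\eta_*$, so it is divisible by $\eta-\eta_*$ in $\varepsilon^m\mathcal S$. Dividing by $vK$ and using (17) proves (a).

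In case (b), $\mathcal LF=h(v_*)F(w,1)$ identically. Hence
$$
F(w,v)=-\frac{\hat h(\eta_*,\eta)}{v\,\hat g(\eta_*,\eta)}\,F(w,1).
$$
The prefactor is a unit congruent to $16/9$. Comparing with the value at $\eta=\xi$ proves (b). ∎

**Proposition 3.** *Let $T$ have $k$ leaves. Put $r=1/(1-\xi)$ and $\alpha_k=\frac{32}3\,24^{-k}$.*

*(i) $X_T(w,w)=\alpha_k\,\varepsilon^{3-4k}\big(\sqrt r\,f_T(r)+O(\varepsilon)\big)$.*

*(ii) Each of $X_T(w,v)$, $G_T(w,v)$, $\frac{16}9X_T(w,1)$ and $\frac{16}9G_T(w,1)$ equals $X_T(w,w)+O(\varepsilon^{4-4k})$.*

*(iii) $X_\bullet(1,1)=O(1)$. For $k\ge2$,*
$$
X_T(1,1)=192\cdot24^{-k}\,\varepsilon^{6-4k}\big(\omega(T)+O(\varepsilon)\big).
$$

*Proof.* We use induction on $k$.

*One leaf.* Since $zA'/A=U/(1+U)$,
$$
X_\bullet(w,w)=z\partial_zP-\frac U{1+U}\,w\,\partial_wP,
$$
where $\partial_z$ is taken at fixed $w$. By (11), $zt'$, $zb'$ and $zp'$ lie in $\mathcal R$. Also $\partial_wR=O(\varepsilon)$. So only $z\partial_zR$ can contribute a pole when we differentiate (10).

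Using $\partial_U(1/w_0)\equiv-\frac8{27}$ and $\partial_Uc\equiv\frac{16}{27}$, we find
$$
\partial_UR=-\frac\varepsilon3\Big(\sqrt{1-\xi}+\frac{\xi}{\sqrt{1-\xi}}\Big)+O(\varepsilon^2)=-\frac\varepsilon3\sqrt r+O(\varepsilon^2).
$$
Multiplying by $-U/(2tw^2\delta)$ gives $X_\bullet(w,w)=\frac49\varepsilon^{-1}\sqrt r+O(1)$, which is (i). Lemma 2(b) gives (ii). Finally, $\sqrt{1-c}=(1-U)/(1+U)$ is a unit. Hence $\partial_wP(1)\in\mathcal R$, which gives (iii).

*Induction step.* Let the subtrees have $k_1$ and $k_2$ leaves. By (14) and the induction hypothesis, $S_T=O(\varepsilon^{6-4k})$. At $v=w$, the leading term of $S_T$ is that of $X_{T_1}(w,w)X_{T_2}(w,w)$ multiplied by
$$
\frac98\cdot\frac{9/16}{1/8}\quad\text{for }\ominus,\qquad
\frac98\cdot\frac{9/8-9/16}{1/8}\quad\text{for }\oplus .
$$
Both factors equal $81/16$, which is why the signs are fair. Thus
$$
S_T(w,w)=\tfrac{81}{16}\,\alpha_{k_1}\alpha_{k_2}\,\varepsilon^{6-4k}\big(rf_{T_1}(r)f_{T_2}(r)+O(\varepsilon)\big).
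$$

Set $\xi=0$ in (15) and divide by $h(w_0)\equiv3$. This gives (iii), because $\frac{27}{16}\alpha_{k_1}\alpha_{k_2}=192\cdot24^{-k}$. Substituting back into (15) and dividing by (16) gives
$$
X_T(w,w)=\tfrac3{32}\,\alpha_{k_1}\alpha_{k_2}\,\varepsilon^{3-4k}\left(\frac{rf_{T_1}(r)f_{T_2}(r)-\omega(T)}{\xi\sqrt{1-\xi}}+O(\varepsilon)\right).
$$
This is (i), by (1) and $1/\xi=r/(r-1)$.

By (13) and Lemma 2(a), both $N_T(w,v)$ and $N_T(w,1)$ are $O(\varepsilon^{4-4k})$. Hence $G_T(w,w)=X_T(w,w)+O(\varepsilon^{4-4k})$. Applying Lemma 2(b) to $G_T$ proves (ii). ∎

## 5. Proof of Theorem A

It remains to pass from the weight $\operatorname{wt}(\pi)$ to $z^{|\pi|}$.

Define *side blocks* recursively. The empty permutation has none. A nonempty permutation has those of $L$ and, if $B=B_i$ exists, those of $B$ together with $B_{i+1},\dots,B_{\ell(L)}$. Side blocks may be empty. By Lemma 1, they can be replaced independently by arbitrary members of $\mathcal C$ without changing the rest of the decomposition. By induction, the number of entries of $\pi$ outside its side blocks exceeds the number of side blocks by $\ell(\pi)$.

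The *cells* of a nonempty $\pi$ are $B_0,\dots,B_{\ell(L)}$ and the side blocks of $L$. There are exactly as many cells as entries outside them. Hence
$$
A=1+\Theta(zA),
$$
where $\Theta$ counts the nonempty permutations whose cells are all empty. Permutations with one cell distinguished and its contents removed are counted by $z\Theta'(t)$.

Let $T$ have $k\ge2$ leaves. Say that a marked $\pi$ has *global type* $T$ if one of the following holds:

- all marks lie in $L$, and $L$ has type $T$;
- all marks lie in one cell, and that cell has global type $T$.

These alternatives are exclusive, since the marks of a permutation of type $T$ never lie in a single side block. So there is at most one global type, and it determines the pattern of the marks.

Let $Y_T(z)$ count marked permutations of global type $T$ by size. Then
$$
Y_T=tX_T(1,1)+z\Theta'(t)Y_T.
$$
Differentiating $t=z(1+\Theta(t))$ gives $t'(1-z\Theta'(t))=A$. Since $zt'\equiv16/81$, Proposition 3 yields
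$$
Y_T=zt'\,X_T(1,1)=\frac{1024}{27}\,24^{-k}(1-8z)^{3/2-k}\big(\omega(T)+O(\varepsilon)\big).
$$

The map $z\mapsto\varepsilon$ sends $\mathbb C\setminus[1/8,\infty)$ into the sector $|\arg\varepsilon|<\pi/4$. By the definition of $\mathcal R$, the power series $Y_T$ is analytic on this slit plane. The transfer theorem [13, Ch. VI] therefore gives
$$
[z^n]Y_T=\frac{1024}{27}\,24^{-k}\,\frac{8^nn^{k-5/2}}{\Gamma(k-3/2)}\big(\omega(T)+O(n^{-1/4})\big).
$$
Using (12) and (2), we obtain
$$
\frac{[z^n]Y_T}{\binom nk|\mathcal C_n|}=\frac{\omega(T)}{2^{k-1}m_k}+O(n^{-1/4}).
$$

The left side is the probability that $\sigma_n$, with a uniform $k$-set of marks, has global type $T$. By Section 2, the main terms on the right sum to one. So the marks have no global type with probability $O(n^{-1/4})$. Summing over the trees with $\operatorname{perm}(T)=\tau$ proves the density estimate.

Finally we use [3, Theorem 2.5]. It states that if all expected pattern densities converge, then the permutons converge in distribution. The limit has the limiting expected densities, and these determine its law. ∎

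## 6. Proof of Theorem C

We use a bijection of Bloom and Elizalde [6, §4]. It sends a 3124-avoiding permutation $\rho$ to a Dyck path with integer labels on its vertices. The path is the border of the smallest Ferrers board containing the diagram of $\rho$. The labellings that occur are exactly those satisfying these conditions:

1. The label rises by $0$ or $1$ on up-steps, falls by $0$ or $1$ on down-steps, and changes on both steps of each peak.
2. On every subpath that is a translated Dyck path, the first label is at least the last.
3. The label is zero exactly at height zero.

As in [14], each up-step starts an excursion. Let the *area* be the sum of the semilengths of these excursions. Counting the squares of the board gives
$$
\sum_i\max_{j\ge i}\rho(j)=\binom n2+\text{area}.
$$
So the sum in Theorem C equals $\text{area}-n$.

Let $J(z,u,q)$ count paths satisfying conditions 1 and 2, with labels taken up to an additive constant. The variables mark semilength, first label minus last label, and area. Decomposing at returns to height zero gives
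$$
J=\frac1{1-E(zq,u,q)},\qquad E(z,u,q)=z\Big(1+(2+u)(J-1)+\frac{J-J|_{u=0}}u\Big). \tag{18}
$$
In such a path every label is at least the last one. Hence the permutations are counted by $1/(1-zqJ(zq,0,q))$.

At $q=1$ this series equals $A$ [7, 18], so $J_0:=J(z,0,1)=1+U-U^2$. Equation (18) becomes
$$
z(1+u)^2J^2-\big(u+z(u+u^2+J_0)\big)J+u=0.
$$
Its discriminant is
$$
z^2(u-U)^2\big(u^2-(6U+6+2/U)u+J_0^2/U^2\big).
$$
Taking the power series root, with $s=\sqrt{1-4U^2}$ as before, we find at $u=U$ that
$$
J=\frac{1+2U}{1+U},\qquad \partial_uJ=\frac{(1+2U)(1-U)-(1+U)s}{2U(1+U)^2}.
$$

Let $D(u)=\partial_qJ|_{q=1}$. Differentiating (18) gives
$$
D(u)=z\partial_zJ+\frac{zJ^2}u\big((1+u)^2D(u)-D(0)\big).
$$
At $u=U$ the terms in $D(u)$ cancel. By the chain rule, $z\partial_zJ=\frac U\delta\big((1+U)^{-2}-\partial_uJ\big)$ there. Therefore
$$
D(0)=(1+U)^2\,z\partial_zJ\big|_{u=U}=\tfrac12(1+U)(1+2U)(\varepsilon^{-1}-1).
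$$

The generating function of the total area over all permutations is thus
$$
zA'+zA^2D(0)=\tfrac{64}{243}\,\varepsilon^{-1}+O(1).
$$
It belongs to $\varepsilon^{-1}\mathcal R$, so the transfer theorem applies. Its $n$th coefficient is asymptotic to $\frac{64}{243}8^nn^{-3/4}/\Gamma(1/4)$. Dividing by (12) proves the stated asymptotics.

The numbers $\rho_n(i)-(n+1-i)$ sum to zero, and their positive parts are bounded by the summands in Theorem C. Hence
$$
\mathbb E\,\frac1n\sum_i|\rho_n(i)-(n+1-i)|=O(n^{3/4}),
$$
which implies convergence to the antidiagonal. Reverse-complementation exchanges 3124 with 1342 and preserves the antidiagonal. ∎
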